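\documentclass[10pt, conference, onecolumn, compsocconf]{IEEEtran}
\usepackage{amsmath, amsthm, amssymb, cite, xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\vsmaxi}{{\sc vsmax-i}\xspace}
\newcommand{\vslpi}{{\sc vsall-i}\xspace}
\newcommand{\opt}{\mathrm{OPT}}

\begin{document}

\title{A Short Proof of the Tight Bound for Online Vector Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In online vector scheduling, jobs with $d$-dimensional demands arrive one by one and are placed on identical machines, with the aim of keeping every load small. Im, Kell, Kulkarni, and Panigrahi proved that the optimal competitive ratio is $\Theta(\log d/\log\log d)$. We give short, self-contained proofs of both halves of this theorem.
\begin{itemize}
\item The {\bf lower bound} comes from an explicit adversary defined by a single rule. The offline schedule is the transpose of the online one and has makespan at most $2$. The proof uses neither graph coloring nor probability.
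\item The {\bf upper bound} comes from a single greedy procedure with one invariant. It needs no preprocessing of jobs, no overflow schedule, and no estimate of the optimum.
\end{itemize}
The tight bounds for all $L_r$ norms follow in a few lines. A variant of the adversary also identifies the leading constant: the optimal ratio is $(1+o(1))\ln d/\ln\ln d$, with or without randomization.
\end{abstract}

\section{Introduction}

A request sent to a data center consumes several resources at once, and it has to be routed to a server before later requests are known. The standard model for this task is {\em vector scheduling}, which Chekuri and Khanna~\cite{CK} introduced as a multi-dimensional form of Graham's load balancing problem~\cite{Graham}. Its online complexity was settled by Im, Kell, Kulkarni, and Panigrahi~\cite{IKKP}. The purpose of this paper is to show that their main theorem has an elementary proof about a page long.

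Formally, there are $m$ identical machines, and jobs $1,\ldots,n$ arrive in order. Job $j$ reveals a vector $\langle p_j(k):k\in[d]\rangle$ of nonnegative loads and must then be placed permanently on a machine. We write $\Lambda_i(k)$ for the total load of machine $i$ in dimension $k$, and $\Lambda(k)$ for the vector of these $m$ loads.

\medskip\noindent{\bf The makespan norm.}
In the problem \vsmaxi, the objective is the makespan $\max_{i,k}\Lambda_i(k)$. Let $\opt$ be its offline minimum. An algorithm is $\rho$-competitive in dimension $d$ if its makespan is at most $\rho\cdot\opt$ for every $m$ and every input.

\begin{theorem}[{\cite[Theorem 1]{IKKP}}]\label{thm:main}
Every deterministic online algorithm for \vsmaxi has competitive ratio $\Omega(\log d/\log\log d)$, and some deterministic online algorithm has competitive ratio $O(\log d/\log\log d)$.
\end{theorem}

In~\cite{IKKP}, inputs are scaled so that each dimension by itself has optimal makespan $1$, and the algorithm's loads are compared with $1$. Our proof covers this convention as well; see the remarks that close Sections~\ref{sec:lb} and~\ref{sec:ub}.

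\medskip\noindent{\bf Extensions.}
The problem \vslpi asks for one schedule in which $\|\Lambda(k)\|_r$ is close to its offline minimum for all $k$ and all $r\ge1$. Here, as in~\cite{IKKP}, the total volume of each dimension is announced in advance.

\begin{theorem}[{\cite[Theorem 3]{IKKP}}]\label{thm:norms}
A deterministic online algorithm for \vslpi has competitive ratio $O\big((\log d/\log\log d)^{1-1/r}\big)$ for all $r\ge1$ simultaneously. For each $r$, no deterministic algorithm does better by more than a constant factor.
\end{theorem}

We also obtain a sharper form of Theorem~\ref{thm:main}, which we have not seen stated before.

\begin{theorem}\label{thm:sharp}
As $d\to\infty$, the optimal competitive ratio for \vsmaxi is $(1+o(1))\ln d/\ln\ln d$. This holds both for deterministic algorithms and for randomized algorithms against an oblivious adversary.
\end{theorem}

Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main}, and Section~\ref{sec:ext} contains the extensions. The results of~\cite{IKKP} on unrelated machines concern a different problem and are not treated here.

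\subsection{Our Techniques}

The lower bound in~\cite{IKKP} passes through an online game on graphs. The adversary grows cliques inside the algorithm's color classes, and the offline solution spreads each such clique over distinct colors. The difficulty is that edges between these cliques may combine into a new clique that hurts the offline solution. It is overcome by dividing the classes into slots, choosing adjacencies with a random code, and applying Chernoff and union bounds. The graph is then encoded as a scheduling instance with one dimension for each vertex subset of a fixed size.

We keep two of these ideas: dimensions are indexed by sets of jobs, and the offline schedule separates the jobs that the algorithm puts together. But we drop the graph, and {\em stop loading a dimension as soon as the algorithm splits its set of jobs}. All jobs that load a dimension, except possibly the last, then share a machine in the online schedule. The interaction that the random code was designed to control never arises.

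The algorithm in~\cite{IKKP} transforms the jobs, assigns them using an exponential potential, and passes those that overflow to a second procedure, whose volume is bounded separately. We use essentially the same potential, but {\em allow a job only on a machine whose potential is at most twice the initial value}. At least half of the machines qualify, which is enough to keep the total potential from growing. The restriction itself bounds the loads independently of $m$, so nothing overflows. Finally, by concavity the invariant survives an increase in the unit of load, so the optimum need not be guessed.

\subsection{Related Work}

\noindent{\bf Lower bounds.}
Indexing dimensions by subsets goes back to~\cite{CK}. Our adversary is close in spirit to the one of Nagy-Gy\"orgy and Imreh~\cite{NI} for online hypergraph coloring, which Li and Pankratov~\cite{LP} used to simplify the vector bin packing bounds of Azar {\em et al.}~\cite{ACKS}. Those results compare numbers of bins of equal capacity, and do not give a gap in makespan. The lists and hidden labels in Section~\ref{sec:sharp} are adapted from the online coloring adversary of Halld\'orsson and Szegedy~\cite{HS}. The $\Omega(\log d/\log\log d)$ bound for randomized algorithms is due to Azar, Cohen, and Panigrahi~\cite{ACP}. We know that result only by its statement, so our randomized construction may share features with theirs.

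\medskip\noindent{\bf Upper bounds.}
Exponential potentials for load balancing are classical~\cite{AAFPW}. Competitive ratios of $O(\log d)$, independent of $m$, were obtained in~\cite{ACKS,MRT}. The potential with a growing base and a volume discount that we use comes from the derandomization in~\cite{IKKP}, which follows Buchbinder and Naor~\cite{BN}. Ibrahimpur and Swamy~\cite{IS} gave a very simple offline randomized algorithm with the weaker guarantee $O(\log d)$, measured against the same lower bound on $\opt$ that we use.

\section{Identical Machines}\label{sec:main}

\subsection{Lower Bound for \vsmaxi}\label{sec:lb}

Fix $m\ge2$ and a deterministic online algorithm.

\smallskip\noindent{\bf Instance Construction:}
There is one dimension for each $m$-element set $S\subseteq[m^2]$. Job $j$ has load
\[
p_j(S)=\begin{cases}
1 & \text{if $j\in S$ and the algorithm has put all of $S\cap[j-1]$ on a single machine,}\\
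0 & \text{otherwise.}
\end{cases}
\]
The condition on $S\cap[j-1]$ is considered true when this set is empty. The vector $p_j$ depends only on decisions made before $j$ arrives. The adversary stops as soon as some machine holds $m$ jobs, which happens after at most $m^2$ jobs.

\smallskip\noindent{\bf Instance Analysis:}

\begin{lemma}\label{lem:lb}
The algorithm has makespan at least $m$, whereas $\opt\le2$.
\end{lemma}
\begin{proof}
Let $S$ be the set of $m$ jobs on the machine that ends the game. Every $j\in S$ has $p_j(S)=1$, so this machine has load $m$ in dimension $S$.

For the offline schedule, send a job to machine $t$ if it was the $t$th job to arrive on its machine in the online schedule. Since $t\le m$, this is a valid schedule, and jobs that share a machine online are on distinct machines offline. Consider any dimension $S$ with nonzero load, and let $j$ be the last job with $p_j(S)=1$. All other jobs that load $S$ belong to $S\cap[j-1]$. They therefore share a machine online, and are on distinct machines offline. Counting $j$ as well, every offline load in dimension $S$ is at most $2$.
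\end{proof}

Given a large $d$, take $m=\lfloor \ln d/(2\ln\ln d)\rfloor$. The instance uses $\binom{m^2}{m}\le m^{2m}\le(\ln d)^{2m}\le d$ dimensions, and we leave any others empty. The competitive ratio is thus at least $m/2=\Omega(\log d/\log\log d)$. This proves the lower bound in Theorem~\ref{thm:main}.

\smallskip\noindent{\bf Remark.}
Each dimension is loaded by at most $m$ jobs. After the game, the adversary may bring every dimension up to volume exactly $m$ by issuing unit jobs that load only that dimension. Offline, these jobs go to distinct machines that are empty in that dimension, so Lemma~\ref{lem:lb} still holds. Now each dimension by itself has optimal makespan exactly $1$. Moreover, the volumes and the largest load can be announced in advance.

\subsection{Upper Bound for \vsmaxi}\label{sec:ub}

We ignore jobs whose vector is zero. Let $\Lambda_{i,j}(k)$ be the load of machine $i$ in dimension $k$ after $j$ jobs, let $V_j(k)=\sum_{h\le j}p_h(k)$, and put
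\[
T_j=\max\Big\{\max_{h\le j,\,k}p_h(k),\ \max_k \frac{V_j(k)}{m}\Big\}.
\]
Then $0<T_1\le\cdots\le T_n\le\opt$, and $T_j$ is known once job $j$ arrives.

\smallskip\noindent{\bf Algorithm Definition:}
Fix a parameter $\alpha>1$. The potential of machine $i$ after $j$ jobs, measured at scale $T$, is
\[
\Phi_i(j,T)=\frac1d\sum_{k=1}^d\Big(\alpha^{\Lambda_{i,j}(k)}\,e^{-2\alpha V_j(k)/m}\Big)^{1/T}.
\]
When job $j$ arrives, call machine $i$ {\em eligible} if $\Phi_i(j-1,T_j)\le2$. The algorithm assigns $j$ to an eligible machine, chosen to minimize the resulting value of $\sum_i\Phi_i(j,T_j)$.

\smallskip\noindent{\bf Algorithm Analysis:}

\begin{lemma}\label{lem:inv}
Every job $j$ has an eligible machine, and $\sum_i\Phi_i(j,T_j)\le m$.
\end{lemma}
\begin{proof}
We use induction on $j$, and first show that
\begin{equation}\label{eq:before}
\sum_i\Phi_i(j-1,T_j)\le m.
\end{equation}
For $j=1$, every $\Phi_i$ equals $1$. For $j>1$, the induction hypothesis says that the $md$ summands have average at most $1$ at scale $T_{j-1}$. Passing to scale $T_j$ raises each of them to the power $T_{j-1}/T_j\le1$. By concavity, their average is still at most $1$, which is~\eqref{eq:before}.

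By~\eqref{eq:before}, at least $m/2$ machines are eligible. Suppose that $j$ were given to one of them uniformly at random, so that each machine receives it with probability at most $2/m$. Fix $i$ and $k$, and let $x=p_j(k)/T_j\in[0,1]$. The $k$th summand of $\Phi_i$ is multiplied by $e^{-2\alpha x/m}$, and, if $i$ receives the job, also by $\alpha^x$. Convexity gives $\alpha^x\le1+\alpha x$, so the expected multiplier is at most
\[
e^{-2\alpha x/m}\Big(1+\frac{2\alpha x}{m}\Big)\le1.
\]
Hence the expected total potential is at most $m$. The algorithm's choice does at least as well as this average.
\end{proof}

\begin{lemma}\label{lem:ub}
The makespan of the algorithm is at most $B\cdot T_n$, where $\displaystyle B=1+\frac{\ln(2d)+2\alpha}{\ln\alpha}$.
\end{lemma}
\begin{proof}
Let $j$ be the last job assigned to machine $i$, and fix $k$. Since $i$ was eligible for $j$, and $V_{j-1}(k)\le mT_j$, we have
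\[
\alpha^{\Lambda_{i,j-1}(k)/T_j}\,e^{-2\alpha}\le d\cdot\Phi_i(j-1,T_j)\le 2d.
\]
Taking logarithms gives $\Lambda_{i,j-1}(k)\le(B-1)T_j$. Job $j$ adds at most $T_j$ to this load, and $T_j\le T_n$.
\end{proof}

We may assume $d\ge3$ by adding empty dimensions. With $\alpha=\ln d/\ln\ln d$, we get
\begin{equation}\label{eq:B}
B=(1+o(1))\frac{\ln d}{\ln\ln d}.
\end{equation}
Since $T_n\le\opt$, this completes the proof of Theorem~\ref{thm:main}.

\smallskip\noindent{\bf Remark.}
If each dimension by itself has optimal makespan $1$, then $T_n\le1$, and so all loads are at most $B$.

\section{Extensions}\label{sec:ext}

\subsection{Lower and Upper Bounds for \vslpi}

\begin{proof}[Proof of Theorem~\ref{thm:norms}]
For the lower bound, use the instance of Section~\ref{sec:lb}, completed so that every dimension has volume $m$. The offline loads are at most $2$ and sum to $m$, so the offline $L_r$ norm is at most $(2^{r-1}m)^{1/r}$ in every dimension. The algorithm has norm at least $m$ in some dimension. The ratio is at least $(m/2)^{1-1/r}$, as required.

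For the upper bound, scale each nonempty dimension to have volume $m$. Run the algorithm of Section~\ref{sec:ub} on the truncated loads $q_j(k)=\min\{p_j(k),1\}$. The truncated input has $T_n\le1$, so every truncated machine load is at most $B$. Fix $k$, omit it from the notation, and let $J_i$ be the set of jobs on machine $i$ with $p_j>0$. By H\"older's inequality,
\[
\Big(\sum_{j\in J_i}p_j\Big)^r\le\Big(\sum_{j\in J_i}q_j\Big)^{r-1}\sum_{j\in J_i}\frac{p_j^r}{q_j^{r-1}}\le B^{r-1}\sum_{j\in J_i}(p_j+p_j^r).
\]
Summing over the machines gives $\|\Lambda\|_r^r\le B^{r-1}(m+\sum_jp_j^r)$. In any schedule, the $r$th power of the $L_r$ norm is at least $m$ by convexity, and at least $\sum_jp_j^r$ by superadditivity. The competitive ratio is therefore at most $2^{1/r}B^{1-1/r}$.
\end{proof}

\subsection{The Leading Constant for \vsmaxi}\label{sec:sharp}

The upper bound in Theorem~\ref{thm:sharp} is~\eqref{eq:B}. For the lower bound, we give a distribution on inputs that does not depend on the algorithm and always has $\opt=1$.

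\smallskip\noindent{\bf Instance Construction:}
Let $s$ be a large integer, and set $\ell=\lceil2\log_2s\rceil$, $m=16s\ell$, and $n=m^2\ell$. Note that $2^\ell\ge s^2\ge2m$. Independently for each $j\in[n]$, draw a uniformly random $\ell$-element {\em list} $L_j\subseteq[m]$, and then a uniformly random {\em label} $c_j\in L_j$. There is one dimension for each $s$-element set $S\subseteq[n]$, and
\[
p_j(S)=\begin{cases}
1 & \text{if $j\in S$ and $c_h\notin L_j$ for all $h\in S\cap[j-1]$,}\\
0 & \text{otherwise.}
\end{cases}
\]

\smallskip\noindent{\bf Instance Analysis:}
If jobs $h<j$ load a common dimension, then $c_h\notin L_j$, and so $c_h\ne c_j$. Placing each job $j$ on machine $c_j$ therefore gives $\opt=1$.

\begin{lemma}\label{lem:rand}
Any deterministic online algorithm has makespan at least $s$ with probability at least $1-1/(4\ell)$.
\end{lemma}
\begin{proof}
Let $C_i$ be the current set of labels of the jobs on machine $i$. Call step $j$ {\em open} if, just before it, $|C_i|<s\ell=m/16$ for all $i$. Condition on the lists and labels before an open step $j$. For each $i$, a union bound over the sets of $\lceil\ell/2\rceil$ positions in a random ordering of $L_j$ gives
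\[
\Pr\big[\,|L_j\cap C_i|\ge\ell/2\,\big]\le2^\ell\,16^{-\ell/2}=2^{-\ell}\le\frac1{2m}.
\]
So with probability at least $1/2$, every $C_i$ misses at least half of $L_j$. The vector $p_j$, and hence the machine chosen for $j$, is determined by the past and $L_j$. Given these, $c_j$ is uniform in $L_j$. An open step thus adds a new label to some $C_i$ with probability at least $1/4$.

Open steps add at most $m\cdot s\ell=m^2/16$ labels in total. Let $F$ be the event that all machines finish with fewer than $s\ell$ labels. Each step is open with probability at least $\Pr[F]$, so $n\Pr[F]/4\le m^2/16$. That is, $\Pr[F]\le1/(4\ell)$.

If $F$ does not occur, take $s\ell$ jobs with distinct labels on one machine. Select the latest of them, say $j$, and discard every job whose label is in $L_j$, including $j$. This discards at most $\ell$ jobs, so we can repeat until a set $S$ of $s$ jobs has been selected. For $h<j$ in $S$, job $h$ survived the selection of $j$, so $c_h\notin L_j$. Hence $p_j(S)=1$ for all $j\in S$, and the machine has load $s$ in dimension $S$.
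\end{proof}

Averaging over the coins of a randomized algorithm, Lemma~\ref{lem:rand} yields a fixed input with $\opt=1$ on which the expected makespan is at least $(1-o(1))s$. The number of dimensions is
\[
\binom ns\le\Big(\frac{en}{s}\Big)^s=(256\,e\,s\,\ell^3)^s=e^{(1+o(1))s\ln s}.
\]
For any fixed $\varepsilon\in(0,1)$ and $s=\lfloor(1-\varepsilon)\ln d/\ln\ln d\rfloor$, this is at most $d$ once $d$ is large. Theorem~\ref{thm:sharp} follows.

\end{document}
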